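\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}} \newcommand{\hh}{\mathbb{H}}
\newcommand{\CP}[1]{\mathbb{CP}^{#1}}
\newcommand{\calm}{\mathcal{M}} \newcommand{\cals}{\mathcal{S}}
\newcommand{\calb}{\mathcal{B}} \newcommand{\calr}{\mathcal{R}}
\newcommand{\calo}{\mathcal{O}} \newcommand{\calv}{\mathcal{V}}
\newcommand{\sfE}{\mathsf{E}} \newcommand{\sfV}{\mathsf{V}} \newcommand{\sfW}{\mathsf{W}}
\newcommand{\Tw}{\operatorname{Tw}} \newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\ad}{\operatorname{ad}} \newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}} \newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}} \newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
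\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Twistor sections of instanton moduli spaces, \\
framed $G$-bundles on $\CP3$, \\ and the holonomy of the Chern connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a compact simple Lie group with dual Coxeter number $h$. We identify
the space of twistor sections of the moduli space of framed $K$-instantons of
charge $c$ on $\R^4$ with the moduli scheme of all framed $K_\C$-bundles of
charge $c$ on $\CP3$. We then prove that the Chern connection on the component
containing the real instantons has holonomy exactly $Sp(2hc-2,\C)$, unless
$K=Sp(n)$ and $c=1$, when it is flat. We also list the pairs $(K,c)$ for which
this connection has no poles on that component.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperk\"ahler manifold $M$ carries a family of complex structures
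parametrized by $\CP1$. They fit together into a holomorphic fibration
$\Tw(M)\to\CP1$, called {\bf the twistor space}. Each point of $M$ gives a
{\bf horizontal section} of this fibration, and the space $\Sec(M)$ of all
holomorphic sections is a complexification of $M$ (\cite{HKLR}).

Recall that a section is {\bf regular} if its normal bundle is a sum of copies
of $\calo(1)$. Jardim and Verbitsky \cite{JV1} showed that the regular sections
form a manifold with an $SL(2)$-web, and hence with a canonical torsion-free
holomorphic connection, {\bf the Chern connection}. They applied this to the
moduli space of framed $SU(r)$-instantons of charge $c$ on $\R^4$. Their main
theorem, modelled on a result of Kaledin and Verbitsky \cite{KV} for compact
manifolds, describes the moduli space $\calm_1(r,c)$ of framed instanton bundles
on $\CP3$ by twistor sections of this space. The resulting connection has
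holonomy \emph{contained in} $Sp(2rc,\C)$. In the sequel \cite{JV2} the
correspondence is stated as an open embedding of $\calm_1(r,c)$ into the space
of regular sections.

This leaves three natural questions. What are the remaining sections? What is
the holonomy group? Where exactly is the connection defined? We treat them
for all simple gauge groups at once.

Let $K$ be a compact, simple, simply connected Lie group, $G$ its
complexification and $h$ its dual Coxeter number; thus $h=r$ for $SU(r)$.
Denote by $\calm_0(K,c)$ the moduli space of framed $K$-instantons of charge
$c\ge1$ on $\R^4$, with the $L^2$ metric, and put
$\cals(K,c):=\Sec(\calm_0(K,c))$. Let $\calr(K,c)$ be the connected component
of the set of regular sections which contains the horizontal ones. Its closure
is an irreducible component of $\cals(K,c)$, which we call {\bf the main
component}.

\begin{theorem}\label{main}
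For all $K$ and all $c\geq 1$ the following holds.
\begin{description}
\item[(i)] As a complex space, nilpotents included, $\cals(K,c)$ is isomorphic
to the fine moduli scheme of all $G$-bundles $P$ on $\CP3$ of charge $c$ framed
at a line. This scheme is quasi-affine. The section given by $P$ is regular if
and only if $H^1(\ad P(-2))=0$. For $K=SU(r)$ the space $\calm_1(r,c)$ is open in
$\cals(K,c)$, and is equal to it if and only if $(r,c)=(2,1)$.
\item[(ii)] The holonomy group of the Chern connection on $\calr(K,c)$ is
$Sp(2hc-2,\C)$, and the Riemannian holonomy group of $\calm_0(K,c)$ is
$Sp(hc-1)$. The only exceptions are $K=Sp(n)$, $c=1$, where both groups are
$\{\pm1\}$.
\item[(iii)] The main component consists of regular sections if and only if
$c=1$ and $K$ is $Sp(n)$ or $SU(3)$. In every other case it contains a smooth
point of $\cals(K,c)$ to which the Chern connection does not extend. For
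$K=SU(r)$ this point can be chosen in $\calm_1(r,c)$.
\end{description}
\end{theorem}

Here $Sp(m)$ is the compact form of $Sp(2m,\C)$, and $Sp(1)=SU(2)$. Part (i)
extends the main theorem of \cite{JV1} to all groups. It also corrects it, since
the equality $\calm_1(r,c)=\cals(SU(r),c)$ stated there omits some sections.
Part (iii) shows that the regularity of all points of $\calm_1(r,c)$, asserted in
\cite{JV2}, holds only for $(r,c)=(2,1)$ and $(3,1)$. Part (ii) is the principal
result: it replaces an upper bound for the holonomy by its exact value.

The proof of (i) uses Donaldson's theorem \cite{Do} and the results of Braverman,
Finkelberg and Gaitsgory \cite{BFG} on framed $G$-bundles on $\CP2$. For $SU(r)$
the additional sections are ADHM data on a nontrivial vector bundle over $\CP1$.
Such data are the ADHM sheaves of Diaconescu \cite{Di}; see also Kim \cite{Ki}.
For framed instantons which are not locally free, see Hauzer and Langer \cite{HL}.

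For (ii), the metric is incomplete, and for the exceptional groups we have no
ADHM construction at our disposal. We use the fact that for $K=Sp(n)$ the metric
extends, as an orbifold metric, to configurations of $c$ distinct instantons of
size zero. There the curvature is given by the quartic
\[ \sum_{i<j}\frac{\omega(w_i,w_j)^2}{|x_i-x_j|^2}, \]
where the $x_i$ are the positions and the $w_i$ are the directions in which the
instantons acquire a size. This quartic and its first derivative determine the
holonomy for $SU(2)$. For $c\geq2$, the twistor description then reduces an
arbitrary group to $Sp(1)$ and $Sp(2)$.

We do not determine the holonomy on components of the regular locus other than
$\calr(K,c)$; see Question \ref{question}.

\section{Twistor sections and holonomy}

\subsection{The Chern connection}

Let $M$ be a connected hyperk\"ahler manifold. For $t\in\CP1$, let $\omega_t$ be
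the holomorphic symplectic form of the fiber $(M,t)$, defined up to a constant,
and let $\ev_t:\Sec(M)\to(M,t)$ be the evaluation map. The tangent space to
$\Sec(M)$ at $s$ is $H^0(N)$, where $N$ is the normal bundle of $s$, and $s$ is a
smooth point if $H^1(N)=0$. The forms $\omega_t$ give $N\cong N^*(2)$. Therefore
\begin{equation}\label{regular}
s \text{ is regular} \iff H^0(N(-2))=0 .
\end{equation}
In particular, the regular sections form a smooth, Zariski open subset. Let
$\calr(M)$ be its connected component containing the horizontal sections.

\begin{definition} {\rm(\cite[Section 2]{JV1})}
The {\bf Chern connection} is the unique torsion-free holomorphic connection on
the space of regular sections which preserves all the sub-bundles
$S_t:=\ker d\ev_t$.
\end{definition}

The first two assertions below are due to Jardim and Verbitsky.

\begin{proposition}\label{chern}
Let $\dim_\R M=4m$.
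\begin{description}
\item[(a)] The forms $\Omega_t:=\ev_t^*\omega_t$ are parallel on $\calr(M)$, and
the holonomy group of the Chern connection lies in $Sp(2m,\C)$.
\item[(b)] Its Lie algebra is the complexified holonomy algebra of $M$.
\item[(c)] Let $s$ be a non-regular smooth point of $\Sec(M)$ in the closure of
$\calr(M)$. Then the Chern connection has no holomorphic extension to a
neighborhood of $s$.
\end{description}
\end{proposition}

\begin{proof}
The horizontal sections form a maximal totally real submanifold
$M\subset\calr(M)$, on which $\ev_t$ is the identity. Thus $S_t$ and $\Omega_t$
are the holomorphic extensions of $T^{0,1}(M,t)$ and $\omega_t$. The holomorphic
extension of the Levi-Civita connection is torsion-free and preserves them, so it
is the Chern connection near $M$. By the identity principle the $\Omega_t$ are
parallel on all of $\calr(M)$. The stabilizer of all the $S_t$ and $\Omega_t$ is
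$Sp(2m,\C)$, which gives (a). The holonomy algebra of an analytic connection is
spanned by the values of the curvature and its covariant derivatives at one point
(\cite[III.9]{KN}), which gives (b).

The form $\Omega_0+\Omega_\infty$ is nondegenerate on $\calr(M)$. If the
connection extended to a ball around $s$, this form would be parallel on the
ball, hence nondegenerate at $s$. But its kernel at $s$ contains the sections of
$N$ vanishing at $0$ and $\infty$, and by \eqref{regular} there is a nonzero one.
\end{proof}

\subsection{The curvature quartic}

Write $TM\otimes\C=\sfE\otimes\C^2$. The quaternions act on the second factor,
and the metric is $\omega\otimes\epsilon$, with both forms symplectic. Fix a basis
of $\C^2$ with $\epsilon(e_0,e_1)=1$. The curvature tensor is the product of
$\epsilon\otimes\epsilon$ and a symmetric $4$-linear form $Q$ on $\sfE$
(\cite{Sa}). Up to a sign, the corresponding quartic is
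\begin{equation}\label{quartic}
Q(x)=\langle R(X,Y)Y,X\rangle,\qquad X=x\otimes e_0,\quad Y=x\otimes e_1 .
\end{equation}

The metric is real analytic, so its restricted holonomy group can be computed on
any small ball. It is also Ricci-flat, so it has no non-flat locally symmetric
factors. The local theorems of de Rham and Berger (\cite[Chapter 10]{Be})
therefore give, near any point, a parallel splitting
\begin{equation}\label{derham}
\sfE=\sfE^0\oplus\sfE^1\oplus\dots\oplus\sfE^k .
\end{equation}
It comes from a local decomposition of $M$ into a product of hyperk\"ahler
manifolds. The factor with index $0$ is flat, and each of the others has the full
compact symplectic group as its restricted holonomy. In particular,
\begin{equation}\label{orth}
Q(u,v,\cdot,\cdot)=0\quad\text{if } u\in\sfE^0,
\text{ or if } u\in\sfE^a,\ v\in\sfE^b,\ a\ne b .
\end{equation}

\subsection{An example: quotients of flat spaces}

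Let a compact group with Lie algebra $\mathfrak l$ act linearly on a flat
hyperk\"ahler vector space, with complex structures $I_1,I_2,I_3$. Let $p$ be a
zero of the hyperk\"ahler moment map whose stabilizer is finite. Near $p$ the zero
set $\Sigma$ is smooth, and the local space of orbits in $\Sigma$ is a
hyperk\"ahler manifold (\cite{HKLR}). Its tangent space at $p$ is the orthogonal
complement of $\hh\cdot\mathfrak l p$.

\begin{lemma}\label{gauss}
Let $\{\gamma\}$ be a basis of $\mathfrak l$ for which the vectors $\gamma p$ are
orthogonal. Then the curvature quartic of the quotient at $p$ is
\[ Q(x)=6\sum_\gamma \frac{\omega(\gamma x,x)^2}{|\gamma p|^2}. \]
\end{lemma}

\begin{proof}
The linear vector fields $q\mapsto I_a\gamma q$ span the normal bundle of $\Sigma$,
and the fields $q\mapsto\gamma q$ span the vertical bundle. Their derivatives in
the direction $X$ are $I_a\gamma X$ and $\gamma X$. By the formulas of Gauss and
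O'Neill, $\langle R(X,Y)Y,X\rangle$ is equal to
\[
\sum_\gamma\frac1{|\gamma p|^2}\Big(3\langle\gamma X,Y\rangle^2+
\sum_{a=1}^3\big(\langle I_a\gamma X,X\rangle\langle I_a\gamma Y,Y\rangle
-\langle I_a\gamma X,Y\rangle^2\big)\Big).
\]
This identity is polynomial in $X,Y$, so we may substitute the complex vectors
from \eqref{quartic}. Then $\langle\gamma X,Y\rangle=\omega(\gamma x,x)$. The term
with index $a$ is $\omega(\gamma x,x)^2$ times the determinant of the symmetric
form $\epsilon(I_a\cdot,\cdot)$ on $\C^2$. This determinant is $1$, because
$I_a\in SL(2,\C)$.
\end{proof}

\section{Framed bundles on complex projective spaces}

\subsection{The twistor space of the instanton moduli space}

Take coordinates $[z_0:z_1:x:y]$ on $\CP3$, and let $\ell=\{z_0=z_1=0\}$. A
{\bf framed} $G$-bundle on $\CP3$, or on a plane containing $\ell$, is a
$G$-bundle $P$ with a trivialization along $\ell$. Its {\bf charge} $c$ is defined
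by $c_2(\ad P)=2hc$. A family over a scheme $T$ is a bundle on the product with
$T$, trivialized along $\ell\times T$. Schemes are of finite type over $\C$. We
often use that a vector bundle $F$ on $\CP2$ which is trivial on a line satisfies
\begin{equation}\label{vanish}
H^0(F(-1))=H^2(F(-1))=0,\qquad h^1(F(-1))=c_2(F).
\end{equation}

Let
\[ \mathbf B=\mathfrak{gl}_c\oplus\mathfrak{gl}_c\oplus\Hom(\C^r,\C^c)\oplus
\Hom(\C^c,\C^r),\qquad \mu(A,B,I,J)=[A,B]+IJ . \]
A datum is {\bf stable} if no proper $(A,B)$-invariant subspace contains the image
of $I$, and {\bf costable} if no nonzero one lies in $\ker J$. We need the
following known results.

\begin{description}
\item[(F1)] $\calm_0(K,c)$ is a manifold of real dimension $4hc$ (\cite{AHS}).
\item[(F2)] Framed $G$-bundles of charge $c$ on $\CP2$ have a fine moduli space
$\calb(G,c)$, which is smooth and irreducible of dimension $2hc$ (\cite{BFG}).
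\item[(F3)] $\calb(SL_r,c)$ is the quotient by $GL_c$ of the set of stable and
costable solutions of $\mu=0$, and is open in the affine quotient of
$\mu^{-1}(0)$. Restricting the Ward bundle of an instanton to a plane through
$\ell$ gives a diffeomorphism $\calm_0(SU(r),c)\to\calb(SL_r,c)$. Up to a constant,
the $L^2$ metric is that of the hyperk\"ahler quotient of $\mathbf B$ by $U(c)$
(\cite{Do,Ma,Na}).
\item[(F4)] Likewise, $\calm_0(Sp(n),c)$ is the open part of the hyperk\"ahler
quotient of
\[ \mathbb V_n=(\Sym^2\R^c\otimes\hh)\oplus(\R^c\otimes\hh^n) \]
by $O(c)$ given by the pairs $(\beta,\lambda)$ for which the $(n+c)\times c$ matrix
$\binom{\lambda}{\beta-x}$ has rank $c$ for all $x\in\hh$. The moment map
equation says that $\beta^*\beta+\lambda^*\lambda$ is real (\cite{ADHM,Do,Ma}).
\item[(F5)] $\calb(G,1)\cong\C^2\times\mathbb O$, where
$\mathbb O\subset\mathfrak g$ is the minimal nilpotent orbit. The isomorphism is
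$G$-equivariant, and dilations act on the two factors with weights $1$ and $2$
(\cite{Kr}).
\end{description}

Let $b:\widetilde{\mathbb P}\to\CP3$ be the blow-up of $\ell$, with exceptional
divisor $D$, and let $q:\widetilde{\mathbb P}\to\CP1$ be the pencil of planes
through $\ell$. Then $q^*\calo(1)=b^*\calo(1)(-D)$, and
$\widetilde{\mathbb P}\setminus D$ is the total space of $\calo(1)^{\oplus2}$.
Hence the relative fine moduli space of $G$-bundles on the fibers of $q$, framed
along $D$, is the associated bundle
\[ Z(G,c):=(\calo(1)\setminus0)\times_{\C^*}\calb(G,c)\longrightarrow\CP1 , \]
where $\C^*$ acts by dilations. If $\mathcal P$ is the universal bundle, the
vertical tangent bundle of $Z(G,c)$ is
\begin{equation}\label{vertical}
T^v=R^1q_*(\ad\mathcal P(-D)).
\end{equation}

\begin{proposition}\label{twistor}
$\Tw(\calm_0(K,c))\cong Z(G,c)$. The horizontal sections are obtained by
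restricting Ward bundles to the planes through $\ell$.
\end{proposition}

\begin{proof}
The twistor space of a hyperk\"ahler quotient is the fiberwise symplectic quotient
of the twistor space (\cite{HKLR}), and $\Tw(\mathbf B)=\mathbf B\otimes\calo(1)$.
Dilations act on $\mathbf B$ by scalars. So for $K=SU(r)$ the assertion follows
from (F3).

In general, choose an embedding $K\subset SU(r)$, and let $d$ be its Dynkin index.
We first check that $\calb(G,c)\to\calb(SL_r,dc)$ is a closed embedding. Realize
the affine variety $SL_r/G$ as the closed orbit of a vector $u$ in a
representation. Given a family of framed $SL_r$-bundles, let $F$ be the associated
vector bundle. A reduction to $G$ compatible with the framing is a section of $F$
which extends $u$ from $\ell$ and takes values in the orbit. By \eqref{vanish} an
extension is unique, and it exists precisely over the zero scheme of a section of
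the vector bundle with fibers $H^1(F(-1))$. Taking values in the orbit is a further
closed condition.

The map $\calm_0(K,c)\to\calm_0(SU(r),dc)$ is an injective immersion which
multiplies the metric by a constant. Its image is closed, since it consists of the
instantons whose holonomy at the framing point lies in $K$. The Ward bundle of a
$K$-instanton is a $G$-bundle. Hence, for every plane through $\ell$, the
diffeomorphism in (F3) sends this image into $\calb(G,c)$. By (F1), (F2) and
invariance of domain the image is open in $\calb(G,c)$, which is connected, so the
two coincide. Thus $\Tw(\calm_0(K,c))$ and $Z(G,c)$ are the same complex
submanifold of $Z(SL_r,dc)$.
\end{proof}

Splitting off the traces of $A$ and $B$ exhibits $\calm_0(SU(r),dc)$ as the
product of $\hh$ and a Riemannian cone. The submanifold $\calm_0(K,c)$ is invariant
under translations and dilations. Hence
\begin{equation}\label{centred}
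\calm_0(K,c)=\hh\times\calm'(K,c),
\end{equation}
where {\bf the centered moduli space} $\calm'(K,c)$ is a connected hyperk\"ahler
cone of quaternionic dimension $hc-1$.

\subsection{Twistor sections as bundles on $\CP3$}

\begin{lemma}\label{descent}
For every scheme $T$, pullback by $b$ is an equivalence between $G$-bundles on
$\CP3\times T$ trivialized along $\ell\times T$ and $G$-bundles on
$\widetilde{\mathbb P}\times T$ trivialized along $D\times T$.
\end{lemma}

\begin{proof}
We omit $T$ from the notation. Let $F$ be a vector bundle trivialized along $D$.
Then $R^1b_*(F(-kD)|_D)=0$ for $k\ge0$. Since $-D$ is $b$-ample,
$R^1b_*F(-kD)=0$ for large $k$, and descending induction gives $R^1b_*F(-D)=0$.
Therefore the given frame of $F|_D$ lifts to sections of $F$, locally over $\CP3$.
As $b$ is proper, the lifts form a frame over the preimage of a neighborhood of
any given point of $\ell$. Since $b_*\calo=\calo$, it follows that $b_*F$ is locally
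free and $b^*b_*F=F$.

The equalities $b_*\calo=\calo$ and $b_*\calo_D=\calo_\ell$ show that morphisms,
framings, and sections of associated bundles with affine fibers descend uniquely.
In particular this applies to reductions from $SL_r$ to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
By Proposition \ref{twistor}, an algebraic family of twistor sections over $T$ is
a $G$-bundle on $\widetilde{\mathbb P}\times T$, trivialized along $D\times T$, of
charge $c$ on the fibers of $q$. By Lemma \ref{descent}, this is a family of framed
$G$-bundles on $\CP3$.

By (F3), homogeneous generators of the ring $\C[\mathbf B]^{GL_{dc}}$ embed
$Z(G,c)$ as a locally closed subvariety of a vector bundle $\bigoplus\calo(d_i)$.
Its sections therefore form a locally closed subscheme of
$\bigoplus H^0(\calo(d_i))$, and the same equations define the space of holomorphic
sections. This proves the first two assertions.

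For a vector bundle $E$ on $\CP3$ which is trivial on $\ell$, put
\[ \calv_E:=R^1q_*(b^*E(-D))\otimes\calo(-1). \]
By \eqref{vanish} it is a vector bundle of rank $c_2(E)$ on $\CP1$, and the other
direct images vanish. Since $Rb_*\calo(D)=\calo$, we obtain
\begin{equation}\label{leray}
H^i(\calv_E(-1))=H^{i+1}\big(b^*(E(-2))(D)\big)=H^{i+1}(E(-2)).
\end{equation}
By \eqref{vertical} the normal bundle of the section given by $P$ is
$\calv_{\ad P}(1)$. The criterion for regularity now follows from \eqref{regular}
and \eqref{leray}.

Let $K=SU(r)$. A framed bundle $E$ always has $H^0(E(-1))=H^3(E(-3))=0$. So it is
an instanton bundle if and only if $H^1(E(-2))=H^2(E(-2))=0$, that is, if and only
if $\calv_E$ is trivial. This condition is open. If $(r,c)=(2,1)$, then $\calv_E$
is a line bundle of degree $-\chi(E(-2))$, which is zero by Serre duality.

In the other cases we use the Serre construction (\cite{OSS}). For $c\ge2$, let $Y$
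be a disjoint union of two elliptic curves, of degrees $3$ and $c+1$. There is a
rank $2$ bundle
\[ 0\to\calo(-2)\to E\to\mathcal I_Y(2)\to0 \]
with $c_2(E)=c$ and $H^1(E(-2))=H^1(\mathcal I_Y)\neq0$. It is semistable, since
$Y$ is not planar, so it is trivial on a general line by the Grauert--M\"ulich
theorem. For $c=1$, let $Y$ be a line. Two elements of
$\Ext^1(\mathcal I_Y,\calo)=H^0(\calo_Y(2))$ without common zeros give a rank $3$
bundle
\[ 0\to\calo^{\oplus2}\to E\to\mathcal I_Y\to0 . \]
It is trivial on lines missing $Y$, and $H^2(E(-2))=H^1(\calo_Y(-2))\ne0$. Adding
trivial summands covers all $(r,c)\ne(2,1)$.
\end{proof}

Fix a subgroup $SU(2)\subset K$ associated with a long root. It has Dynkin index
$1$, so $\calm_0(SU(2),c)\subset\calm_0(K,c)$. As a representation of $SU(2)$, the
algebra $\mathfrak g$ is the sum of $\mathfrak{sl}_2$, a trivial representation and
$2h-4$ copies of $\C^2$. By \eqref{vertical},
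\begin{equation}\label{split}
T^v|_{Z(SL_2,c)}=T^v_{Z(SL_2,c)}\oplus\calv(1)^{\oplus(2h-4)} .
\end{equation}
Here $\calv$ is the rank $c$ bundle on $Z(SL_2,c)$ defined like $\calv_E$, from
the universal rank $2$ bundle. It does not depend on $K$, and it is trivial on the
sections in $\calm_1(2,c)$.

\subsection{The domain of the Chern connection}

A point of $\calm_1(r,c)$ is given by $X(z)=z_0X_0+z_1X_1$ with
$X_a=(A_a,B_a,I_a,J_a)\in\mathbf B$, where $X(z)$ is a stable and costable solution
of $\mu=0$ for all $z\neq0$. The normal bundle of this section is the cohomology of
the monad
\begin{equation}\label{monad}
\mathfrak{gl}_c\otimes\calo\xrightarrow{\ \gamma\mapsto\gamma X\ }
\mathbf B\otimes\calo(1)\xrightarrow{\ d\mu_X\ }\mathfrak{gl}_c\otimes\calo(2).
\end{equation}
Its terms have no $H^1$, so the complex of global sections computes $H^0(N)$ and
$H^1(N)$.

\begin{lemma}\label{laplace}
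The section $X$ is non-regular if and only if $d\mu_{X_0}(\gamma X_1)=0$ for some
nonzero $\gamma\in\mathfrak{gl}_c$.
\end{lemma}

\begin{proof}
A section of $N$ vanishing at $[1:0]$ and $[0:1]$ is represented by
$z_0\gamma'X_0+z_1\gamma''X_1$. Subtracting $\gamma'X$, we represent it by
$z_1\gamma X_1$. Here $\gamma$ is unique, since stable data have trivial
stabilizers. As $d\mu_{X_1}(\gamma X_1)=0$, the image of $z_1\gamma X_1$ under
$d\mu_X$ is $z_0z_1\,d\mu_{X_0}(\gamma X_1)$. Now apply \eqref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Proposition \ref{chern} (c), outside the listed cases it suffices to find a
non-regular smooth point of $\cals(K,c)$ in the main component.

Let $c\ge2$, and begin with $K=SU(2)$. Put $\Lambda=\diag(1,2,\dots,c)$ and
$u=(1,\dots,1)^T$. For $\tau\in\C^*$ consider the 't Hooft datum
\[ A=z_0\Lambda,\qquad B=z_1\Lambda,\qquad I=u\,(z_0,\ z_1),\qquad
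J=\tau\binom{z_1}{-z_0}u^T . \]
It satisfies $\mu=0$. For $z\ne0$ the matrices $A,B$ generate the diagonal algebra,
for which $u$ is cyclic, so the datum is stable and costable. For $\tau=1$ we have
$X_1=(-B_0^*,A_0^*,-J_0^*,I_0^*)$, so that section is horizontal.

For every $\tau$, the second map in \eqref{monad} is onto on global sections.
Indeed, the terms $[\delta A,B]+[A,\delta B]$ give every matrix of quadratic forms
with zero diagonal, and the term $I\,\delta J$ gives an arbitrary diagonal. Hence
$H^1(N)=0$. Our sections thus form a connected family of smooth points, and so all
of them lie in the main component. Next,
\[ -d\mu_{X_0}(\gamma X_1)=[\Lambda,[\Lambda,\gamma]]
+\tau\,(\gamma uu^T+uu^T\gamma). \]
Both terms preserve the space of real skew-symmetric matrices. On this space
$\gamma\mapsto[\Lambda,[\Lambda,\gamma]]$ is positive definite, while
$\gamma\mapsto\gamma uu^T+uu^T\gamma$ is positive semidefinite and nonzero. So the
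operator has a kernel for some $\tau<0$; for instance, $\tau=-1/2$ when $c=2$. By
Lemma \ref{laplace} this section is not regular.

For arbitrary $K$, regard the same family as lying in $\cals(K,c)$. By
\eqref{split}, the normal bundles only acquire summands $\calo(1)$, so the same
conclusions hold. For $K=SU(r)$ we have added trivial summands to instanton
bundles, so we stay in $\calm_1(r,c)$.

Now let $c=1$. By (F5), $\cals(K,1)$ is the product of $\C^4$ and a $\C^*$-bundle
over the space of maps $\CP1\to\mathbb P(\mathbb O)\subset\mathbb P(\mathfrak g)$
of degree $2$. The maps from $\CP1$ to a flag variety in a fixed homology class
form a smooth irreducible variety (\cite{Th}). There are three cases.

If $K$ is not of type $A$ or $C$, then $\calo(1)$ generates the Picard group of
$\mathbb P(\mathbb O)$. So $\cals(K,1)$ is smooth and irreducible, and
$\mathbb P(\mathbb O)$ contains a line $\mathbb P\langle a,a'\rangle$. The normal
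bundle of the section $z_0^2a+z_1^2a'$ contains
$\langle a,a'\rangle\otimes\calo(2)$, so this section is not regular.

If $K=Sp(n)$, then (F4) gives
\begin{equation}\label{flat}
\calm_0(Sp(n),1)=\hh\times(\hh^n\setminus0)/\{\pm1\}.
\end{equation}
Every section lifts to the twistor space of $\hh^{n+1}$, and is therefore regular.

If $K=SU(r)$ with $r\ge3$, the main component is smooth and corresponds to the
bidegree $(1,1)$; that is, it is $\calm_1(r,1)$. Its points are given by arbitrary
scalars $A_a,B_a$, independent covectors $I_0,I_1$ and independent vectors
$J_0,J_1\in\C^r$, with
\[ I_0J_0=I_1J_1=I_0J_1+I_1J_0=0 . \]
By Lemma \ref{laplace} such a point is non-regular exactly when $I_1J_0=I_0J_1$,
which means that all $I_aJ_b$ vanish. This is possible if and only if $r\ge4$.
\end{proof}

\section{Holonomy of the instanton moduli spaces}

\subsection{Instantons of size zero}

In this subsection $c\ge2$. In the notation of (F4), consider the points
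\[ p=(\diag(x_1,\dots,x_c),0)\in\mathbb V_n,\qquad x_i\in\hh\ \text{ distinct}. \]
They are zeros of the moment map. Let $\gamma_{ij}=E_{ij}-E_{ji}$, $i<j$, be the
standard basis of $\mathfrak{so}(c)$. The only nonzero entries of $\gamma_{ij}p$ are
the entries $(i,j)$ and $(j,i)$ of its first component, both equal to $x_j-x_i$.
So these vectors are orthogonal, of squared length $2|x_i-x_j|^2$, and $p$ has
finite stabilizer. Let $U_n$ be a small ball around $p$ in the local hyperk\"ahler
quotient.

The points $(\diag(x_i),\lambda)$, where the first row of $\lambda$ has small
nonzero real entries and the other rows vanish, are instantons. Hence an open
subset of $U_n$, with $p$ in its closure, is locally isometric to
$\calm_0(Sp(n),c)$. By analyticity the two manifolds have the same restricted
holonomy.

The space $\hh\cdot\mathfrak{so}(c)p$ consists of the symmetric quaternionic
matrices with zero diagonal. Thus $T_pU_n=\Pi\oplus(\hh^n)^c$, where $\Pi$ is the
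space of diagonal matrices. Let $\sfW=(\C^{2n})^c$ be the summand of $\sfE_p$
corresponding to $(\hh^n)^c$, and let $(w_1,\dots,w_c)$ be the projection of
$x\in\sfE_p$ to $\sfW$. Since $\gamma_{ij}\Pi$ is quaternionically orthogonal to
$\Pi$, we have $\omega(\gamma_{ij}x,x)=\pm2\omega(w_i,w_j)$. By Lemma \ref{gauss},
up to a nonzero constant,
\begin{equation}\label{Q}
Q_p=\sum_{i<j}\frac{\omega(w_i,w_j)^2}{|x_i-x_j|^2}.
\end{equation}

\begin{lemma}\label{hessian}
Let $n=1$. If $u,v\in\sfW$ are nonzero, then $\partial_u\partial_vQ_p\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\partial_u\partial_vQ_p=0$. The part of this quadratic form which is
bilinear in $(w_i,w_j)$ is a nonzero multiple of
$\Phi(u_i\otimes v_j+v_i\otimes u_j)$, where
\[ \Phi(a\otimes a')=\omega(a,w_j)\,\omega(w_i,a')+\omega(a,a')\,\omega(w_i,w_j). \]
The map $\Phi$ is $SL_2$-equivariant. If $\omega(a,a')=1$, then
$\Phi(a\otimes a)\ne0$ and $\Phi(a\otimes a'-a'\otimes a)=3\omega(w_i,w_j)$. So
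$\Phi$ is injective on $\C^2\otimes\C^2=\Sym^2\C^2\oplus\Lambda^2\C^2$, and
\[ u_i\otimes v_j=-v_i\otimes u_j\qquad\text{for all } i\ne j. \]
If $u_i\ne0=v_i$ for some $i$, this forces $v=0$. By symmetry, $u$ and $v$ have the
same support $S\subset\{1,\dots,c\}$. If $|S|\ge2$, then $v_i=\kappa_iu_i$ for
$i\in S$, with $\kappa_i\ne0$ and $\kappa_i=-\kappa_j$ for $i\ne j$. Hence
$|S|\le2$. As $c\ge2$, we can choose $j$ such that $S\setminus\{j\}$ has exactly one
element $i$. The part of $\partial_u\partial_vQ_p$ which is quadratic in $w_j$ is
then a nonzero multiple of $\omega(u_i,w_j)\,\omega(v_i,w_j)$, a contradiction.
\end{proof}

\begin{proposition}\label{su2}
For $c\ge2$, the restricted holonomy group of $\calm'(SU(2),c)$ is $Sp(2c-1)$.
\end{proposition}

\begin{proof}
Consider the splitting \eqref{derham} on $U_1$. By \eqref{orth}, \eqref{Q} and
Lemma \ref{hessian}, exactly one summand has a nonzero projection to $\sfW$ at $p$,
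and it is not $\sfE^0$. Write $TU_1=T'\oplus T''$, where $T'$ corresponds to this
summand and $T''$ to the sum of the others. Let $Q=Q'+Q''$ be the resulting
decomposition of the curvature. We have $T''_p\subset\Pi$.

Let $F\subset U_1$ be the submanifold $\{\lambda=0,\ \beta\text{ diagonal}\}$. Its
tangent space is $\Pi$. The preceding argument applies at all points of $F$, and by
continuity it selects the same summand near $p$. Since \eqref{Q} does not involve
the directions in $\Pi$, we get $Q''=0$ along $F$ near $p$.

Take $\xi=\diag(\xi_i)\in T_p''$. Then $\nabla_\xi Q''=0$, because $\xi$ is tangent
to $F$. Also $\nabla_\xi Q'=0$, because the metric is locally a product. Hence
$\nabla_\xi Q=0$.

The submanifold $F$ lifts to an open subset of $\Pi\subset\mathbb V_1$. Along this
lift, the horizontal space of the quotient map is the constant subspace
$\Pi\oplus\hh^c$. So constant vectors in this subspace are parallel along $F$, and
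$\nabla_\xi Q$ is obtained by differentiating the coefficients in \eqref{Q}. The
quartics $\omega(w_i,w_j)^2$ are linearly independent, and therefore
\[ \langle x_i-x_j,\ \xi_i-\xi_j\rangle=0\qquad\text{for all } i,j. \]
Since $T''_p$ is a quaternionic subspace, the same holds for all quaternionic
multiples of $\xi$. This gives $\xi_1=\dots=\xi_c$. Thus $T''$ consists of the
translations, and $\calm'(SU(2),c)$ has a single, non-flat, local factor.
\end{proof}

Recall {\bf the twistor transform} (\cite[Theorem 5.12]{KV}). On any hyperk\"ahler
manifold $M$, pullback to $\Tw(M)$ is an equivalence between bundles with a
connection whose curvature is $SU(2)$-invariant, and holomorphic bundles trivial on
the horizontal sections. It takes $\sfE$, with the Levi-Civita connection, to
$T^v(-1)$. Let $\sfV$ be the rank $c$ bundle with connection on $\calm_0(SU(2),c)$
whose transform is $\calv$. Writing $\sfE_K$ for the bundle $\sfE$ of
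$\calm_0(K,c)$, we obtain from \eqref{split} an isomorphism of bundles with
connection
\begin{equation}\label{normal}
\sfE_K|_{\calm_0(SU(2),c)}\cong\sfE_{SU(2)}\oplus\sfV^{\oplus(2h-4)} .
\end{equation}
Since $\sfV$ does not depend on $K$, we can compute its curvature using any
convenient group.

\begin{lemma}\label{nokernel}
For $c\ge2$ there is a point of $\calm_0(SU(2),c)$ at which no nonzero vector of
$\sfV$ is annihilated by all the curvature operators.
\end{lemma}

\begin{proof}
Take $K=Sp(2)$ and the inclusion $U_1\subset U_2$. By \eqref{normal}, it suffices to
prove the assertion for the quotient bundle $\sfE_{U_2}|_{U_1}/\sfE_{U_1}$. The
condition is open and $p$ is a limit of instantons, so we may check it at $p$.

Write $w_i=(w_i',w_i'')\in\C^2\oplus\C^2$, with $w'$ tangent and $w''$ normal to
$U_1$. The curvature in question is the part of \eqref{Q} of bidegree $(2,2)$ in
$(w',w'')$, namely
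\[ 2\sum_{i<j}\frac{\omega(w_i',w_j')\,\omega(w_i'',w_j'')}{|x_i-x_j|^2}. \]
The quadrics $\omega(w_i',w_j')$ are linearly independent. So a normal vector $v$
annihilated by all curvature operators satisfies
$\omega(v_i,w_j'')+\omega(w_i'',v_j)=0$ for all $i<j$ and all $w''$. Hence $v=0$.
\end{proof}

\subsection{Arbitrary gauge groups}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
In the case $K=Sp(n)$, $c=1$, use \eqref{flat}. Here $\calr(K,1)$ is the product of
$\C^4$ and the space of injective linear maps $\C^2\to\C^{2n}$ modulo $\pm1$, with
its flat connection. Both holonomy groups are $\{\pm1\}$.

In the other cases, \eqref{centred} gives $\calr(K,c)=\C^4\times\calr(\calm'(K,c))$.
By Proposition \ref{chern} (a), the two holonomy groups lie in the connected groups
$Sp(2hc-2,\C)$ and $Sp(hc-1)$. By Proposition \ref{chern} (b), it remains to show
that the splitting \eqref{derham} for $\calm'(K,c)$ has a single nonzero summand,
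and that this summand is not flat.

Let $c\ge2$. Work at a point given by Lemma \ref{nokernel}, which we may assume to be
centered. Removing the translations from \eqref{normal}, we get
\[ \sfE'_K=\sfE'_{SU(2)}\oplus\sfV^{\oplus(2h-4)} . \]
Let $\Gamma$ be the group of parallel transports along contractible loops in
$\calm'(SU(2),c)$. By Proposition \ref{su2}, $\sfE'_{SU(2)}$ is an irreducible
representation of $\Gamma$. Its dimension $4c-2$ is greater than $c=\dim\sfV$. So
there are no nonzero $\Gamma$-equivariant maps between $\sfE'_{SU(2)}$ and $\sfV$,
in either direction.

The projections onto the summands of \eqref{derham} commute with $\Gamma$. Each of
them therefore preserves $\sfV^{\oplus(2h-4)}$ and acts on $\sfE'_{SU(2)}$ as $0$ or
$1$. Consequently one summand contains $\sfE'_{SU(2)}$, and in particular is not
flat, while all the others lie in $\sfV^{\oplus(2h-4)}$. By \eqref{orth}, these
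others are annihilated by the curvature operators in the directions tangent to
$\calm_0(SU(2),c)$. They vanish by Lemma \ref{nokernel}.

Let $c=1$. By (F5), $K$ acts transitively on the link of the cone $\calm'(K,1)$, so
the link is complete. By Gallot's theorem \cite{Ga}, the cone over a complete
Riemannian manifold is either flat or locally irreducible. Suppose that it is flat.
Then its universal cover is $\hh^{h-1}\setminus0$. The action of $K$ lifts to a
homomorphism $K\to Sp(h-1)$ whose image is transitive on the unit sphere. By the
classification of transitive actions on spheres (\cite[Chapter 7]{Be}), no proper
closed connected subgroup of $Sp(h-1)$ has this property. Hence $K=Sp(h-1)$, which
is the excluded case.
\end{proof}

For $c=1$ the theorem covers all regular sections. Indeed, we saw that $\cals(K,1)$
is irreducible unless $K=SU(r)$ with $r\geq3$. In that case a section of bidegree
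$(2,0)$ or $(0,2)$ takes values in a linear subspace of $\mathbb O\cup\{0\}$, so its
normal bundle contains $\calo(2)$. For $c\geq2$ our argument starts from the real
instantons, and it does not answer the following.

\begin{question}\label{question}
Let $c\geq2$. Is the holonomy of the Chern connection equal to $Sp(2hc-2,\C)$ on
every connected component of the set of regular sections in $\cals(K,c)$?
\end{question}

\end{document}
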